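# Improved Random-Order Guarantees for Stochastic Matching with Patience Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** In stochastic matching, edges exist independently with known probabilities, a successful probe commits its edge to the matching, and each vertex tolerates a limited number of probes. We study algorithms that see the edges of a general graph in uniformly random order. When every patience is at least 2, we give a 0.41-approximation, improving on the 0.382 of Brubach et al. and the 0.395 of Pollner et al. The same algorithm is 0.39-approximate for arbitrary patiences, where the previous guarantee was 0.31. We also give a black-box reduction to random-order contention resolution. It loses nothing if the vertices of finite patience are pairwise nonadjacent, or if two extra probes are allowed per vertex. For bipartite graphs with patience on one side, this raises the random-order guarantee from 0.426 to 0.478.

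## 1. Introduction

An instance of stochastic matching is a graph whose edges $e$ have weights $w_e\ge 0$ and are *active* independently with probabilities $p_e$. An algorithm learns whether an edge is active by *probing* it. It may do so only while both endpoints are unmatched, and an active probed edge joins the matching. The goal is to maximize the expected weight matched, and the benchmark is the optimal adaptive probing algorithm. Two features of the model matter here.

**Patience constraints.** At most $t_v\in\{1,2,\dots,\infty\}$ edges at a vertex $v$ may be probed [5]. A vertex can therefore be lost through a successful probe or through too many failures.

**Random order.** Our algorithms see the edges once, in uniformly random order, and must probe or discard each edge on arrival. They therefore also apply when the order is not under the algorithm's control.

### 1.1 Summary of Results

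We round the standard LP relaxation. An algorithm is *$c$-balanced* if it matches each edge with at least $c$ times the probability prescribed by the LP. Such an algorithm is $c$-approximate.

**Result 1.** *There is a polynomial-time random-order algorithm for general graphs that is **0.41**-balanced if every patience is at least 2, and **0.39**-balanced for arbitrary patiences.*

Earlier guarantees for general graphs were 0.25 [2], 0.269 [1] and 0.31 [3]. Brubach, Grammel, Ma, MacRury and Srinivasan [4] obtained 0.382, and Pollner, Roghani, Saberi and Wajc [11] obtained 0.395. The last two bounds need patience at least 2 (see [4, 6]), and the algorithm of [4] can drop to $1/3$ without this assumption. Result 1 improves both bounds, and it exceeds 0.382 with no assumption on the patiences. For bipartite graphs, Derakhshan, Ghasemi and MacRury [6] obtain 0.58 with a stronger LP, but their algorithm does not see the edges in random order.

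Without patience constraints, balanced random-order probing is equivalent to random-order contention resolution for matchings. MacRury, Ma and Grammel [9] gave a random-order contention resolution scheme (RCRS) with constant 0.474 for general graphs, and one with constant 0.478 for bipartite graphs. They also proved that no scheme exceeds $1/2$. Our second result transfers any such scheme to the setting with patience.

**Result 2.** *A $c$-balanced RCRS gives a $c$-balanced random-order probing algorithm if no two vertices of finite patience are adjacent. On arbitrary instances, it gives a $c$-balanced algorithm that makes at most $t_v+2$ probes at each vertex $v$.*

In the first case the optimal constants with and without patience are therefore equal.

**Corollary 1.** *There is a **0.478**-balanced random-order algorithm for bipartite graphs with patience on one side.*

The previous random-order bound for this case was 0.426 [11].

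**Corollary 2.** *If every patience is at least $t\ge3$, there is a $0.474(1-2/t)$-balanced random-order algorithm for general graphs.*

The natural target is a $1/2$-balanced algorithm for all patiences, which would be optimal by [9]. We do not reach it. We also do not decide whether small patiences make the optimal constant strictly worse than that of contention resolution.

### 1.2 Description of Techniques

**Deleting the two endpoints.** An edge $f$ adjacent to $e$ is harmless to $e$ if the far endpoint of $f$ has already been taken. This observation drives the improvements in [11, 9], which count configurations having very few threatening edges. We instead run the algorithm with both endpoints of $e$ deleted and condition on that run. The edges adjacent to $e$ are then independent, and Jensen's inequality credits all of them at once. Simulated probes, used for example in [6], keep the deleted run independent of the patience counts.

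**Delaying instead of padding.** A lightly loaded neighbor is rarely taken. The scheme of [9] adds phantom edges at such a vertex. With patience this charges the vertex twice, because it may also suffer many failed probes. Following [11], we attenuate according to the unused load, and we do so by discarding only the earliest arrivals at the vertex. This is combined with an attenuation factor in the style of [4].

**Hiding the probe count.** For Result 2, one endpoint of each edge decides on the probe using online level-set rounding [10]. We recalibrate this rounding after each failure, so the RCRS sees exactly independent edges. The sparsity of LP vertices, in the spirit of [8], lets each vertex decide on all but two of its fractional edges.

### 1.3 Roadmap

Section 2 gives notation, Section 3 proves Result 1, and Section 4 proves Result 2. The only numerical steps are the evaluation of explicit constants, one-dimensional integrals and one-variable maxima. Their values are displayed in the text.

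## 2. Notation and Preliminaries

The graph $G=(V,E)$ is simple, and $\partial(v)$ is the set of edges at $v$. Writing $z_e=p_ey_e$, the relaxation is

$$
\max\sum_e w_ez_e\quad\text{s.t.}\quad \sum_{e\in\partial(v)}z_e\le1,\quad \sum_{e\in\partial(v)}y_e\le t_v\ \ (v\in V),\quad 0\le y_e\le1\ \ (e\in E).\tag{LP}
$$

**Lemma 1** ([2]). *The value of (LP) is at least the expected weight of the optimal probing algorithm.*

An algorithm is *$c$-balanced* if, given any feasible $y$, it matches every edge $e$ with probability at least $cz_e$. It suffices to probe $e$ with probability at least $cy_e$.

An *RCRS* receives a vector $z\ge0$ with $\sum_{e\in\partial(v)}z_e\le1$ for all $v$. Edges are active independently with probabilities $z_e$ and reveal their states in random order. The scheme irrevocably selects a matching of active edges, and it is *$c$-balanced* if each $e$ is selected with probability at least $cz_e$. Taking $p=z$, $y\equiv1$ and infinite patiences turns a balanced probing algorithm into an RCRS.

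We represent the random order by independent uniform arrival times $x_e\in[0,1]$. These can be generated online by sorting $|E|$ uniform samples. We write $a^+=\max\{a,0\}$.

## 3. Algorithm and Analysis for Result 1

### 3.1 Description of the Algorithm

Fix a feasible $y$. Let $\gamma=0.56$ and $\kappa=0.3$. For each vertex $v$, define

$$
\delta_v=1-\sum_{e\in\partial(v)}z_e,\qquad \sigma_v=\begin{cases}0.052&t_v\ge2,\\0.025&t_v=1.\end{cases}
$$

For an edge $e=\{u,v\}$, let $n_e$ be the number of its endpoints with patience 1. Its attenuation and delay are

$$
a_e=\exp\big(-\gamma z_e-\kappa n_e(y_e-z_e)\big),\qquad \tau_e=\sigma_u\delta_u+\sigma_v\delta_v .
$$

**Algorithm 1.** Initially all vertices are *open*. When $e$ arrives, do the following.

1. If $x_e\ge\tau_e$, *sample* $e$ independently with probability $a_ey_e$.
2. If $e$ is sampled and both endpoints are open, probe $e$ if both have patience left. If one has none, simulate the probe with a private coin of bias $p_e$.
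3. If the real or simulated probe succeeds, *close* both endpoints.

Matched vertices are closed, so the algorithm is feasible.

**Theorem 1** (corresponds to Result 1). *Algorithm 1 probes each edge $e$ with probability at least $0.39y_e$. If no vertex has patience 1, the probability is at least $0.41y_e$.*

### 3.2 Analysis of the Algorithm

For each edge, at most one of the real outcome and the private coin is inspected. We may therefore identify the two in the analysis. Say that an edge *fires* if it is sampled and this outcome is a success. The closed vertices are exactly those covered by the greedy matching of the firing edges, taken in arrival order. In particular, they do not depend on the patience counts.

Fix $e=\{u,v\}$ and condition on $x_e=x<1$. Call $e$ *free* if both endpoints are open and have patience left at time $x$. Run the greedy process on $G-\{u,v\}$, and let $D_i$ be the time at which it closes vertex $i$, or $\infty$ if it never does.

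For $r\in\{u,v\}$ and $f=\{r,i\}\ne e$, put

$$
\ell_f(x)=\big(\min\{x,D_i\}-\tau_f\big)^+,\qquad q_f=\begin{cases}a_fz_f&t_r\ge2,\\a_fy_f&t_r=1.\end{cases}
$$

Note that $q_f\le \mathrm e^{-\kappa}<3/4$. Given the deleted run, let $J_r$ be a sum of independent Bernoulli variables with parameters

$$
\frac{a_f(y_f-z_f)\ell_f(x)}{1-a_fz_f\ell_f(x)},\qquad f\in\partial(r)\setminus\{e\}.\tag{1}
$$

**Lemma 2.** *Conditional on the deleted run, $e$ is free with probability at least*

$$
\prod_f\big(1-q_f\ell_f(x)\big)\prod_{r\in\{u,v\}:\ 2\le t_r<\infty}\Pr[J_r<t_r],
$$

*where $f$ ranges over the edges adjacent to $e$.*

*Proof.* Call $f=\{r,i\}$ *relevant* if it is sampled and $x_f<\min\{x,D_i\}$. Suppose that no relevant edge fires. The greedy processes on $G$ and $G-\{u,v\}$ agree until an edge at $u$ or $v$ is accepted. Before time $x$, the first such edge would be relevant and would fire, so there is none. Hence $u$ and $v$ are open at time $x$, and every edge probed at them is relevant. If each $r$ also has fewer than $t_r$ relevant edges, then $e$ is free.

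Given the deleted run, the edges adjacent to $e$ are independent. Edge $f$ is relevant with probability $a_fy_f\ell_f(x)$, and it is relevant and fires with probability $a_fz_f\ell_f(x)$. For $t_r=1$ we require that no edge at $r$ be relevant. For $t_r\ge2$ we require that no relevant edge fire, and conditional on this the number of relevant edges is distributed as $J_r$. ∎

We will average over $x$ using an independent random time $X$ with density

$$
\omega(x)=\frac{\lambda \mathrm e^{-\lambda x}}{1-\mathrm e^{-\lambda}}\quad(0\le x\le1),\qquad \lambda=\frac94 .
$$

Its moments $m_j=\mathbb E X^j$ satisfy $m_j=jm_{j-1}/\lambda-1/(\mathrm e^\lambda-1)$. To six decimals,

$$
(m_1,\dots,m_7)=(.326627,\ .172518,\ .112207,\ .081663,\ .063656,\ .051933,\ .043751).
$$

The function $h(s)=\Pr[X>s]$ is convex, so $h(s)\ge1-2.516s$.

### 3.3 Bounding the Product over Adjacent Edges

Let $\eta=0.0485$ if no vertex has patience 1, and $\eta=0.024$ otherwise. For $i\notin\{u,v\}$, let $\zeta_i$ be the total $z$-value of the edges from $i$ to $\{u,v\}$.

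**Lemma 3.** *For every edge $f=\{r,i\}$ adjacent to $e$, we have $\mathbb E\,\ell_f(X)\le m_1-\eta+\eta\zeta_i$.*

*Proof.* Since $\tau_f\ge\sigma_i\delta_i$,

$$
\mathbb E\,\ell_f(X)\le m_1-\int_0^1h(s)\Pr[D_i\le s]\,ds-\int_0^{\sigma_i\delta_i}h(s)\Pr[D_i>s]\,ds.\tag{2}
$$

*The first integral.* Let $g=\{i,i'\}$ be an edge of $G-\{u,v\}$. The edges adjacent to $g$ have total $z$-value at most $L_g=2-2z_g-\delta_i-\delta_{i'}$. So the probability that one of them fires before time $s'$ is at most $L_gs'$. If $g$ fires before all of them, it closes $i$, and these events are disjoint for different $g$. Therefore

$$
\Pr[D_i\le s]\ge\sum_g a_gz_g\big(s-\tau_g-L_gs^2/2\big).
$$

Integrating the bracket against $h$ gives

$$
\frac{m_2}2-m_1\tau_g-\frac{m_3}6L_g\ \ge\ \frac{m_2}2-\frac{m_3}3(1-z_g),
$$

because $0.052m_1\le m_3/6$. The function $\mathrm e^{-\gamma z}\big(\frac{m_2}2-\frac{m_3}3(1-z)\big)$ is log-concave and exceeds $0.0488$ at $z=0$ and $z=1$. It therefore exceeds $0.0488$ on $[0,1]$. The remaining factor of $a_g$ equals 1 if there are no unit patiences, and it is always at least $\mathrm e^{-2\kappa}>1/2$. Thus the first integral is at least

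$$
\eta\sum_gz_g=\eta(1-\delta_i-\zeta_i).
$$

*The second integral.* We have $\Pr[D_i>s]\ge1-(1-\delta_i)s$. Hence this integral is at least

$$
\sigma_i\delta_i-\tfrac12\sigma_i^2\delta_i^2(3.516-\delta_i)\ \ge\ \delta_i(\sigma_i-1.258\sigma_i^2)\ \ge\ \eta\delta_i .
$$

Substituting both bounds into (2) proves the lemma. ∎

Let $H=0.2815$ if no vertex has patience 1, and $H=0.306$ otherwise.

**Lemma 4.** *We have*

$$
\sum_f\mathbb E\big[-\ln(1-q_f\ell_f(X))\big]\le A_u+A_v,\qquad A_r=\begin{cases}H(1-\delta_r-z_e)&t_r\ge2,\\0.31(1-y_e)&t_r=1.\end{cases}
$$

*Proof.* Expand the logarithm, and use $\ell_f(X)\le X$ in every term but the first. The moments decrease with $j$, so for $q\le3/4$,

$$
\sum_{j\ge2}\frac{m_jq^j}j\le\sum_{j=2}^6\frac{m_jq^j}j+\frac{m_7q^7}{7(1-q)}\le R(q):=0.0863q^2+0.0375q^3+0.046q^4 .
$$

By Lemma 3, the term of $f=\{r,i\}$ is at most $(m_1-\eta)q_f+\eta q_f\zeta_i+R(q_f)$.

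If $i$ has a second edge $f'$ to $\{u,v\}$, then $\zeta_i=z_f+z_{f'}$, and we use $q_fz_{f'}\le(q_f^2+z_{f'}^2)/2$. Otherwise $\zeta_i=z_f$. Summing over $f$ bounds the left side of the lemma by $\sum_fB(q_f,z_f)$, where

$$
B(q,z)=(m_1-\eta)q+\frac\eta2(q+z)^2+R(q).
$$

This function is increasing in $q$.

*The case $t_r\ge2$.* Write $z=z_f$ and $a=\mathrm e^{-\gamma z}$. Then $q_f\le az$, and

$$
\frac{B(az,z)}z=(m_1-\eta)a+\frac\eta2z(1+a)^2+0.0863a^2z+0.0375a^3z^2+0.046a^4z^3 .
$$

For $\eta=0.0485$, the maximum of this function on $[0,1]$ is $0.2812\ldots$, attained near $z=0.24$. Lowering $\eta$ to $0.024$ increases it by at most $0.0245$. So $B(q_f,z_f)\le Hz_f$. These $z_f$ sum to $1-\delta_r-z_e$.

*The case $t_r=1$.* Here $\eta=0.024$. Write $y=y_f$ and $z=z_f$. Then $q_f\le\bar q:=y\mathrm e^{-\kappa y-(\gamma-\kappa)z}$, and $z\le y\le1.76\bar q$. For fixed $y$,

$$
\frac d{dz}B(\bar q,z)\le-0.26(m_1-\eta)\bar q+\eta(\bar q+z)\le0 .
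$$

So the worst case is $z=0$. With $b=\mathrm e^{-\kappa y}$,

$$
\frac{B(by,0)}y=(m_1-0.024)b+0.0983b^2y+0.0375b^3y^2+0.046b^4y^3 .
$$

The maximum of this function on $[0,1]$ is $0.307\ldots$, attained near $y=0.9$. So $B(q_f,z_f)\le0.31y_f$. These $y_f$ sum to at most $1-y_e$. ∎

### 3.4 Bounding the Probability of a Timeout

Let $\Pi_k(\mu)=\Pr[\mathrm{Pois}(\mu)<k]$. We use two results of Hoeffding [7] about a sum $J$ of independent Bernoulli variables.

- **(H1)** If $\mathbb EJ\le k-1$, then $\Pr[J<k]\ge\Pi_k(\mathbb EJ)$. This is the Poisson limit of [7, Theorem 4], and it is also used in [3, 4].
- **(H2)** For a fixed mean and number of summands, $\Pr[J<k]$ is minimized by an integer constant plus a binomial variable.

The mean of $J_r$ can exceed $t_r-1$, so we need to extend (H1). For $k\ge2$, let $\pi=\Pi_k(k-1)$. The median of a Poisson variable with integer mean equals that mean, so $\pi\ge1/2$. Applying (H1) to $k-2+\mathrm{Bin}(2,\frac12)$ gives $\pi\le3/4$. Define

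$$
G_k(\mu)=\begin{cases}\Pi_k(\mu^+)&\mu\le k-1,\\ (1-d)\big(\pi+(\pi-\frac12)d\big)&\mu=k-1+d,\ 0\le d<1,\end{cases}\qquad g_k=-\ln G_k .
$$

**Lemma 5.** *The function $g_k$ is nondecreasing and convex on $(-\infty,k)$. If $J$ is a sum of independent Bernoulli variables with $\mathbb EJ<k$, then $\Pr[J<k]\ge G_k(\mathbb EJ)$.*

*Proof.* The first piece of $G_k$ is a gamma survival function, and the second is a product of positive affine functions. Both are nonincreasing and log-concave. At $k-1$ the derivative drops from at least $-1/\mathrm e$ to $-1/2$. This proves the first claim.

For the second claim, (H1) and (H2) reduce us to $J=k-1-m+\mathrm{Bin}(n,\rho)$, where $n\rho=m+d$, $0<d<1$ and $0\le m<n$. Fix $m,n$ and let $P(d)=\Pr[J<k]$. By (H1), $P(0)\ge\pi$. There are three cases.

- If $m=0$, then $P(d)\ge1-d$. This suffices because $\pi\le3/4$.
- If $1\le m\le n-2$, then $P'(d)=-\beta_m$, where $\beta_j=\Pr[\mathrm{Bin}(n-1,\rho)=j]$. Since $\beta_{m-1}\beta_{m+1}\ge\beta_m^2/4$, we have $\beta_{m-1}+\beta_{m+1}\ge\beta_m$, and so $\beta_m\le1/2$. Hence $P(d)\ge\pi-d/2\ge G_k(k-1+d)$.
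- If $n=m+1\ge2$, then $P(d)/(1-d)=\frac1n\sum_{j<n}\rho^j$ is convex in $d$. At $d=0$ its value is at least $\pi$, and its derivative is $P(0)-(1-1/n)^{n-1}\ge\pi-\frac12$. ∎

**Lemma 6.** *For $0\le x\le1$, the value $\Pi_k(kx)$ is nondecreasing in $k$.*

*Proof.* Let $\Delta(x)=\Pi_{k+1}((k+1)x)-\Pi_k(kx)$. The ratio of the derivatives of its two terms is $(1+1/k)^{k+1}x\mathrm e^{-x}$, which increases on $[0,1]$. So $\Delta'$ changes sign at most once, from positive to negative. It therefore suffices to check the endpoints. We have $\Delta(0)=0$ and

$$
\Delta(1)=\Pr[\mathrm{Pois}(k)=k]-\int_k^{k+1}\Pr[\mathrm{Pois}(\mu)=k]\,d\mu\ge0,
$$

since the integrand is largest at $\mu=k$. ∎

**Lemma 7.** *If $2\le t_r<\infty$, there is a deterministic function $\Psi_r\ge0$ such that, for every deleted run, $\Pr[J_r<t_r]\ge\mathrm e^{-\Psi_r(x)}$. It satisfies*

$$
\mathbb E\,\Psi_r(X)\le0.0705+0.1546\,\delta_r .\tag{3}
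$$

*Proof.* Write $k=t_r$, $\delta=\delta_r$, $\sigma=0.052$, $s=(x-\sigma\delta)^+$ and $F_f=y_f-z_f$.

*Bounding the mean.* The parameter (1) is at most $F_fs/(\mathrm e^{\gamma z_f}-z_fs)$. For $z,s\in[0,1]$,

$$
\frac1{\mathrm e^{\gamma z}-zs}\le1+1.01z(s-\gamma)^+ .
$$

This is immediate for $s\le\gamma$. By convexity in $s$, it remains to check $s=1$. There,

$$
(\mathrm e^{\gamma z}-z)(1+0.4444z)\ge1+z(0.0044-0.0388z+0.098z^2)\ge1 .
$$

The LP constraints give $\sum_fF_f\le k-1+\delta$ and $\sum_fz_f\le1-\delta$. The function $Fz/(F+z)$ is increasing and superadditive, and $F_f+z_f\le1$. Hence

$$
\sum_fF_fz_f\le\frac{(1-\delta)(k-1+\delta)}k .
$$

Put $\xi=1.01x(x-\gamma)^+$, and define

$$
\mu_0=(k-1)x+(1-1/k)\xi,\qquad \mu_{1/2}=(k-\tfrac12)x-\tfrac12\sigma(k-1)+\tfrac12\xi,\qquad \mu_1=k(x-\sigma).
$$

The preceding bounds combine to give

$$
\mathbb EJ_r\le\Big[(1-\delta)\mu_0+\delta\mu_1+\delta(1-\delta)(\sigma+\xi/k)\Big]^+.\tag{4}
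$$

We take $\Psi_r$ to be $g_k$ evaluated at the right side of (4), which is less than $k$ by the bounds below. By Lemma 5, it remains to prove (3).

*Reducing to finitely many $\delta$.* For $k\in\{2,3\}$, replace $\delta(1-\delta)$ in (4) by $\min\{\delta,1-\delta\}$. The bracket then interpolates linearly between $\mu_0$, $\mu_{1/2}$ and $\mu_1$. For $k\ge4$ we have $\sigma+\xi/k\le k\sigma$, so the bracket is at most $(1-\delta)\mu_0+\delta kx$. Since $g_k$ is convex, it suffices to check (3) at these interpolation points.

*Small $k$.* Numerical integration gives the following upper bounds on $\int_0^1\omega(x)g_k(\mu(x))\,dx$.

| | $\mu_0$ | $\mu_{1/2}$ | $\mu_1$ |
|---|---|---|---|
| $k=2$ | 0.0702 | 0.145 | 0.219 |
| $k=3$ | 0.0695 | 0.113 | 0.152 |
| $k=4$ | 0.065 | | |
| $k=5$ | 0.061 | | |
| allowed by (3) | 0.0705 | 0.1478 | 0.2251 |

*The remaining cases.* It remains to treat $\mu_0$ for $k\ge6$, and $kx$ for $k\ge4$. We use

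$$
g_k(\mu)\le-\ln\Pi_k(\mu)+[-\ln(k-\mu)]^+\qquad(0\le\mu<k)\tag{5}
$$

together with three more numerical integrals:

$$
\mathbb E\big[-\ln\Pi_6\big(\tfrac{21}4X+\tfrac{21}{32}\xi(X)\big)\big]\le0.062,\qquad \mathbb E[-\ln\Pi_9(9X)]\le0.066,\qquad \mathbb E[-\ln\Pi_4(4X)]\le0.118 .
$$

First take $\mu=\mu_0$. We have $\mu_0/k\le\frac78x+\frac7{64}\xi$ for $6\le k\le8$, and $\mu_0/k\le x$ for all $k$. By Lemma 6, the first term of (5) has expectation at most $0.062$ for $6\le k\le8$, and at most $0.066$ for $k\ge9$.

The second term of (5) vanishes for $x\le\gamma$. For $x\ge\gamma$ we have $x-\xi\ge0.555$, so $k-\mu_0\ge0.555+k(1-x)$. For $k\ge6$, the expectation of the second term is therefore at most

$$
\frac{\omega(1-0.445/k)}k\int_{0.555}^1(-\ln\theta)\,d\theta\le\frac{0.038}k .
$$

In both ranges of $k$, the total is below $0.0705$.

Finally, take $\mu=kx$ with $k\ge4$. Both terms of (5) are largest at $k=4$. The first has expectation at most $0.118$, and the second has expectation

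$$
\frac{\omega(1)}4\int_0^1\mathrm e^{\lambda\theta/4}(-\ln\theta)\,d\theta\le0.078 .
$$

Their sum is below $0.2251$. ∎

### 3.5 Proof of Theorem 1

Set $\Psi_r=0$ when $t_r\in\{1,\infty\}$, and let

$$
\Phi(x)=\sum_f\mathbb E\big[-\ln(1-q_f\ell_f(x))\big]+\Psi_u(x)+\Psi_v(x)\ \ge0 .
$$

By Lemmas 2 and 7 and Jensen's inequality, $\Pr[e\text{ is free}\mid x_e=x]\ge\mathrm e^{-\Phi(x)}$. A second application of Jensen's inequality gives

$$
\int_0^1\mathrm e^{-\Phi(x)}dx=\frac{1-\mathrm e^{-\lambda}}\lambda\,\mathbb E\,\mathrm e^{\lambda X-\Phi(X)}\ge K\mathrm e^{-\mathbb E\Phi(X)},\qquad K=\frac{1-\mathrm e^{-\lambda}}\lambda\mathrm e^{\lambda m_1}=0.82911\ldots
$$

Hence $e$ is probed with probability at least $y_ea_e\big(K\mathrm e^{-\mathbb E\Phi(X)}-\tau_e\big)$. This is at least $cy_e$ provided that

$$
\mathbb E\Phi(X)+\ln(1/a_e)+\tau_e/c\le\ln(K/c).\tag{6}
$$

Indeed, (6) gives $K\mathrm e^{-\mathbb E\Phi(X)}\ge(c/a_e)\mathrm e^{\tau_e/c}\ge c/a_e+\tau_e$.

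We split the left side of (6) between the two endpoints. By Lemmas 4 and 7, an endpoint with $t_r\ge2$ contributes at most

$$
H(1-\delta_r-z_e)+0.0705+0.1546\delta_r+0.28z_e+\frac{0.052\,\delta_r}c\ \le\ H+0.0705 .
$$

The inequality holds for both $(H,c)=(0.2815,0.41)$ and $(H,c)=(0.306,0.39)$. With $c=0.39$, an endpoint with $t_r=1$ contributes at most

$$
0.31(1-y_e)+0.28z_e+0.3(y_e-z_e)+\frac{0.025}{0.39}\le0.3742 .
$$

If no vertex has patience 1, the left side of (6) is at most $2(0.352)=0.704<\ln(K/0.41)$. In general it is at most $2(0.3765)=0.753<\ln(K/0.39)$. ∎

## 4. Algorithm and Analysis for Result 2

**Description of algorithm.** Run the given RCRS on the vector $z$. We may assume that it decides whether it would select an edge before seeing that edge's state, and that it never selects an edge with $z_e=0$. Call an edge *offered* if the scheme would select it. The endpoints of an offered edge are unmatched. We discard an edge that is not offered, and report to the scheme an independent $\mathrm{Ber}(z_e)$ state for it.

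Each edge will have one endpoint as its *owner*. Let $N_v$ count the probes made so far on edges owned by $v$. Conditional on the history seen by the scheme, $N_v$ will be supported on two consecutive integers $j,j+1$, with a known probability $\theta=\Pr[N_v=j+1]<1$. Initially $j=\theta=0$. When an edge $e$ owned by $v$ is offered, we proceed as follows.

1. If $\theta+y_e\le1$, probe $e$ only when $N_v=j$, and then with probability $y_e/(1-\theta)$.
2. If $\theta+y_e>1$, probe $e$ surely when $N_v=j$, and with probability $(\theta+y_e-1)/\theta$ when $N_v=j+1$.

We report $e$ as active exactly when it is probed successfully. After an inactive report, we update $(j,\theta)$ by Bayes' rule.

**Analysis of algorithm.** The following lemma holds for any choice of owners.

**Lemma 8.** *Each edge $e$ is matched with probability at least $cz_e$. A vertex whose owned edges have total $y$-value $S$ makes at most $\lceil S\rceil$ probes on those edges.*

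*Proof.* The report on an offered edge depends only on its owner's count and on fresh randomness. By induction, the counts of different vertices are conditionally independent given the scheme's history. So only reports on edges owned by $v$ change the conditional law of $N_v$.

In either case of the rule, an offered edge is probed with conditional probability exactly $y_e$. Thus every report is active with conditional probability $z_e$, and the scheme sees its intended input distribution. The edges it selects are exactly the edges we match. This proves the first claim.

Before the report, the new count is supported on two consecutive integers and has mean $j+\theta+y_e$. After an active report, $v$ is matched and makes no more probes. After an inactive report, the conditional mean in the two cases is respectively

$$
j+1-\frac{1-\theta-y_e}{1-z_e}\qquad\text{and}\qquad j+1+\frac{(\theta+y_e-1)(1-p_e)}{1-z_e}.
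$$

Both values are at most $j+\theta+y_e$. Hence the mean never exceeds the total $y$-value of the owned edges offered so far. A variable supported on two consecutive integers is at most the ceiling of its mean, which proves the second claim. ∎

**Theorem 2** (corresponds to Result 2). *A $c$-balanced RCRS gives a $c$-balanced random-order algorithm that makes at most $t_v+2$ probes at each vertex $v$. If no two vertices of finite patience are adjacent, it can be made to use at most $t_v$. The reduction takes polynomial time.*

*Proof.* For the second claim, let each vertex of finite patience own all its edges, and assign the remaining edges arbitrarily. Lemma 8 then applies directly.

For the first claim, use Carathéodory's theorem to draw a random vertex $y'$ of the polytope of (LP) with $\mathbb Ey'=y$. It suffices to round $y'$.

The columns of the degree constraints that correspond to fractional coordinates of $y'$ are linearly independent. Each graph vertex contributes at most two constraints, so any set $F$ of fractional edges satisfies $|F|\le2|V(F)|$. By Hall's theorem, we can assign each fractional edge to one of its endpoints so that every vertex receives at most two. Make the *other* endpoint its owner.

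An edge with $y'_e=1$ needs no owner, since we probe it whenever it is offered. Its report also has the correct conditional probability, so Lemma 8 still applies.

Suppose $v$ has $R_v$ edges with $y'_e=1$. Its owned edges have total $y'$-value at most the integer $t_v-R_v$. The number of probes at $v$ is therefore at most $R_v+(t_v-R_v)+2=t_v+2$. ∎

Corollary 1 follows from the second claim of Theorem 2 and the bipartite scheme of [9]. For Corollary 2, note that $(1-2/t)y$ is feasible for the patiences $t_v-2$. Apply the first claim to this vector, using the general-graph scheme of [9].
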